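\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The hydrodynamic limit of the stochastic BGK model]{A Short Proof of the Hydrodynamic Limit\\ of the Stochastic BGK Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hofmanov\'a's theorem on the BGK approximation of scalar conservation laws with multiplicative noise. First, the BGK model is solved by a Galerkin scheme and a commutator identity, without stochastic flows. Then the same identity is used to compare its solution directly with the kinetic solution, without Young measures or a reduction theorem. The structural restriction on the noise in the original theorem turns out to be unnecessary.
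\end{abstract}

\maketitle

\section{Introduction}

This note concerns the stochastically forced conservation law
\begin{equation}\label{law}
\dif u+\diver A(u)\,\dif t=\sum_{k=1}^d g_k(x,u)\,\dif\beta_k,\qquad u(0)=u_0,\qquad t\in(0,T),\ x\in\T^N,
\end{equation}
and its relaxation by a model of Bhatnagar-Gross-Krook (BGK) type. Our aim is to simplify the proof of the main theorem of \cite{H}, according to which the model is well posed and has \eqref{law} as its hydrodynamic limit.

Without noise, the model and its limit were studied by Perthame and Tadmor \cite{PT}, and the limit is described by the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}. Debussche and Vovelle \cite{DV} extended that formulation to \eqref{law} and proved well-posedness. With $a=A'$ and $G^2=\sum_k g_k^2$, the stochastic BGK model of \cite{H} is
\begin{equation}\label{bgk}
\begin{split}
\dif F^\eps+a(\xi)\cdot\nabla F^\eps\,\dif t&=\frac{\ind_{u^\eps>\xi}-F^\eps}{\eps}\,\dif t-\sum_{k=1}^d g_k\partial_\xi F^\eps\,\dif\beta_k+\frac12\partial_\xi\big(G^2\partial_\xi F^\eps\big)\,\dif t,\\
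F^\eps(0)&=\ind_{u_0^\eps>\xi}.
\end{split}
\end{equation}
Here $\xi\in\R$ is the velocity, $f^\eps=F^\eps-\ind_{0>\xi}$, and $u^\eps=\int_\R f^\eps\,\dif\xi$ is the local density. The equilibrium function is $\chi_v=\ind_{v>\xi}-\ind_{0>\xi}$.

The proof in \cite{H} solves \eqref{bgk} along stochastic characteristics. It relies on Kunita's theory of forward and backward flows, a truncation of the coefficients, the It\^o-Wentzell formula and a series of weighted estimates for the solution operator. The limit is then taken in the sense of Young measures and kinetic measures, and it is identified by the reduction theorem of \cite{DV}. Dotti and Vovelle \cite{DoV} later derived the convergence from a general theorem based on martingale methods, taking the solutions of \eqref{bgk} from \cite{H}.

None of this machinery is used below. For fixed $\eps$, the linear part of \eqref{bgk} is solved by a Galerkin scheme. A chain rule for mollified solutions (Lemma \ref{chain}) gives uniqueness, the maximum principle and an $L^1$ estimate at once. The fixed point is sought in a set defined by moment bounds independent of $\eps$, so that the uniform estimates come with the construction.

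To pass to the limit, we apply the same chain rule to $|F^\eps-H|=F^\eps+H-2F^\eps H$, where $H=\ind_{u>\xi}$. The relaxation term has a good sign because $H$ is nonincreasing in $\xi$. The kinetic measure of $u$ would have a good sign if $F^\eps$ were nonincreasing too, but transport destroys this property. The key observation (Lemma \ref{mono}) is that relaxation restores it after mollification, uniformly in time, as $\eps\to0$. The only result on conservation laws that we quote is the existence of a kinetic solution, which the statement of the theorem presupposes.

Several ingredients are borrowed. The commutator method is due to DiPerna and Lions \cite{DL}, and its second-order form for gradient noise to Punshon-Smith and Smith \cite{PSS} (see also \cite{PS}); a proof of the version we need is included. The Galerkin argument is the classical one \cite{KR}. Inequality \eqref{gibbs} goes back to Brenier \cite{B}, and the $L^1$ fixed point follows \cite{PT,H}. Mollifying $F+H-2FH$ is Perthame's uniqueness method \cite{P}. Closest to our last step is the work of Gess, Perthame and Souganidis \cite{GPS}, who compare the transport-collapse scheme with the exact solution in this way, for homogeneous rough fluxes. They control the failure of monotonicity by explicit characteristics.

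Section \ref{setting} lists the hypotheses and states the theorem. Section \ref{prelim} recalls kinetic solutions and proves the chain rule. The model is solved in Section \ref{existence}, and the limit is taken in Section \ref{convergence}.

\section{Setting and the main result}\label{setting}

Let $T>0$, let $\T^N$ be the torus of unit volume, and write $z=(x,\xi)\in D=\T^N\times\R$. Let $(\Omega,\mathscr F,(\mathscr F_t),\mathbb P)$ be a stochastic basis satisfying the usual conditions, with independent $(\mathscr F_t)$-Wiener processes $\beta_1,\dots,\beta_d$. A function of $(\omega,t,z)$ is called predictable if it is measurable for the product of the predictable $\sigma$-algebra $\mathcal P$ and the Borel $\sigma$-algebra. We assume the following.
\begin{enumerate}
\item[(H1)] $A\in C^2(\R;\R^N)$, and $a=A'$ has polynomial growth.
\item[(H2)] $g_1,\dots,g_d\in C^2(D)$ have bounded first derivatives.
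\item[(H3)] The data $u_0^\eps$ are $\mathscr F_0$-measurable, bounded in $L^p(\Omega\times\T^N)$ for every $p<\infty$, and converge to $u_0$ in $L^1(\Omega\times\T^N)$ as $\eps\to0$.
\end{enumerate}

\begin{thm}[Hydrodynamic limit]\label{main}
Assume \textup{(H1)--(H3)}. For every $\eps>0$, the model \eqref{bgk} has a unique weak solution $F^\eps\in L^\infty_{\mathcal P}(\Omega\times[0,T]\times D)$. Let $u$ be the unique kinetic solution to \eqref{law}. Then, for every $p\in[1,\infty)$, as $\eps\to0$,
\[
f^\eps\to\chi_u\ \text{ in }L^p(\Omega\times[0,T]\times D),\qquad u^\eps\to u\ \text{ in }L^p(\Omega\times[0,T]\times\T^N).
\]
\end{thm}

This contains \cite[Theorem 2.1]{H}. There the coefficients are of class $C^{4,\eta}$, and it is further required that either $g_k(x,0)=0$ for all $k$ or $G$ be bounded.

We write $\langle\cdot,\cdot\rangle$ for the integral of a product over $D$, and sums over $k$ run from $1$ to $d$. Constants $C$ never depend on $\eps$ unless this is indicated. Set
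\[
B_k=g_k\partial_\xi,\qquad B_0=-a\cdot\nabla+\tfrac14(\partial_\xi G^2)\partial_\xi,\qquad L=-a\cdot\nabla+\tfrac12\partial_\xi(G^2\partial_\xi\,\cdot\,)=B_0+\tfrac12\sum_kB_k^2 .
\]
The formal adjoints are $B_k^*\varphi=-\partial_\xi(g_k\varphi)$ and $L^*\varphi=a\cdot\nabla\varphi+\frac12\partial_\xi(G^2\partial_\xi\varphi)$.

Fix $\kappa\in C_c^\infty(\R)$ with $0\le\kappa\le1$ and $\kappa=1$ on $[-1,1]$. For $R\ge1$ and integers $q\ge0$, put
\[
\kappa_R(\xi)=\kappa(\xi/R),\qquad w_R(\xi)=(1+\xi^2/R^2)^{-1},\qquad\varphi_{q,R}=\xi^qw_R^{q+1}.
\]
These functions do not depend on $x$, so $a$ drops out when $L^*$ is applied to them. Each differentiation gains a factor $(1+|\xi|)^{-1}$, while $G^2\le C(1+|\xi|)^2$ and $|\partial_\xi G^2|\le C(1+|\xi|)$. Hence, uniformly in $R,n\ge1$,
\begin{equation}\label{weights}
|L^*\kappa_R|\le C\ind_{|\xi|\ge R},\qquad|L^*\varphi_{q,R}|+|L^*(\kappa_n\varphi_{q,R})|\le C_q(1+|\xi|)^qw_R^{q+1}.
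\end{equation}

\section{Preliminary results}\label{prelim}

\subsection{Kinetic solutions}

Following \cite{DV,DHV}, a kinetic measure is a random finite measure $m\ge0$ on $[0,T]\times D$ such that $t\mapsto\int_{[0,t]\times D}\psi\,\dif m$ is predictable for $\psi\in C_0(D)$ and $\E\,m(\{|\xi|\ge R\})\to0$ as $R\to\infty$. A kinetic solution to \eqref{law} is a predictable $u$, belonging to $L^p(\Omega;L^\infty(0,T;L^p(\T^N)))$ for all $p<\infty$, such that $H=\ind_{u>\xi}$ satisfies
\[
\dif H=LH\,\dif t-\sum_kB_kH\,\dif\beta_k+\partial_\xi m,\qquad H(0)=H_0:=\ind_{u_0>\xi},
\]
in the sense of distributions, for some kinetic measure $m$. Testing with products of a function of $t$ and a function $\varphi\in C_c^\infty(D)$ gives, for a.e. $(\omega,t)$,
\begin{equation}\label{kin}
\langle H(t),\varphi\rangle=\langle H_0,\varphi\rangle+\int_0^t\langle H,L^*\varphi\rangle\,\dif s-\sum_k\int_0^t\langle H,B_k^*\varphi\rangle\,\dif\beta_k-\int_{[0,t]\times D}\partial_\xi\varphi\,\dif m.
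\end{equation}
The mass $|m|=m([0,T)\times D)$ has finite expectation. To see this, choose $R$ with $\E\,m(\{|\xi|\ge R\})<\infty$ and take $\varphi=\xi\kappa_R$ in \eqref{kin}.

We quote one fact: \emph{under \textup{(H1)--(H3)}, a kinetic solution to \eqref{law} exists}. It is due to Debussche and Vovelle \cite{DV}. For random data in all $L^p$ spaces it is stated in \cite[Theorem 2.7]{DHV}, where the diffusion matrix may be taken to be zero. Uniqueness will follow from our proof.

\subsection{The relaxation term}

Let $F:\R\to[0,1]$ be such that $v=\int_\R(F-\ind_{0>\xi})\,\dif\xi$ converges absolutely, and put $Q=\ind_{v>\xi}-F$. Then $Q$ has integral zero and the sign of $v-\xi$. Therefore, for every nondecreasing $\theta$ with $Q\theta$ integrable,
\begin{equation}\label{gibbs}
\int_\R Q\,\theta\,\dif\xi=-\int_\R|Q|\,|\theta(\xi)-\theta(v)|\,\dif\xi\le0.
\end{equation}

\subsection{Commutators and a chain rule}

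We regard functions on $D$ as functions on $\R^{N+1}$ periodic in $x$. Let $\rho\ge0$ be an even smooth function of integral one supported in the unit ball of $\R^{N+1}$. For $\delta\in(0,\frac12)$, let $J=J_\delta$ be the convolution with $\rho_\delta=\delta^{-N-1}\rho(\cdot/\delta)$. We write $[J,B]=JB-BJ$.

\begin{lemma}\label{comm}
Let $B=b(z)\cdot\nabla_z$ with $b\in C^1(D)$. Let $K\subset D$ be compact and let $K'$ be its closed $1$-neighbourhood. Then $[J,B]$ is bounded from $L^2(K')$ to $L^2(K)$ uniformly in $\delta$, and tends to zero strongly as $\delta\to0$. If $b\in C^2(D)$, the same holds for $[[J,B],B]$.
\end{lemma}

\begin{proof}
For a kernel $\Gamma(z,h)$ vanishing for $|h|\ge1$, put $T_\Gamma X(z)=\int\Gamma(z,h)X(z-\delta h)\,\dif h$, so that $J=T_\rho$. An integration by parts in $h$ gives $[T_\Gamma,B]=T_{\Gamma'}$, where
\[
\Gamma'(z,h)=\frac{b(z-\delta h)-b(z)}{\delta}\cdot\nabla_h\Gamma-(\diver b)(z-\delta h)\,\Gamma-b(z)\cdot\nabla_z\Gamma .
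\]
The quotient equals $-\int_0^1\mathrm Db(z-s\delta h)h\,\dif s$. So if $b\in C^j$ and $\Gamma$ is bounded in $C^j_{\rm loc}$ uniformly in $\delta$, then $\Gamma'$ is bounded in $C^{j-1}_{\rm loc}$ uniformly in $\delta$. Thus both commutators have uniformly locally bounded kernels, and Minkowski's inequality gives the operator bounds. For smooth $X$, both $JBX-BJX$ and $JB^2X-2BJBX+B^2JX$ tend to zero locally uniformly. The strong convergence follows by density.
\end{proof}

The left-hand side of the next identity is the drift that It\^o's formula produces for $\Theta(JX)$.

\begin{lemma}[Chain rule]\label{chain}
Let $\Theta\in C^2(\R^n)$ have bounded second derivatives and let $\varphi\in C_c^\infty(D)$. For $X\in L^2_{\rm loc}(D;\R^n)$, define $\mathcal R_\delta(X)$ by
\begin{equation}\label{chain1}
\Big\langle\Theta'(JX)\,JLX+\frac12\sum_k\Theta''(JX)(JB_kX,JB_kX),\varphi\Big\rangle=\langle\Theta(JX),L^*\varphi\rangle+\mathcal R_\delta(X).
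\end{equation}
Then $\mathcal R_\delta(X)\to0$ as $\delta\to0$, and $|\mathcal R_\delta(X)|\le C(1+\|X\|_{L^2(K)}^2)$, with $C$ and the compact set $K$ independent of $\delta$ and $X$.
\end{lemma}

\begin{proof}
Put $Z=JX$, $r_k=[J,B_k]X$ and $r_0=[J,B_0]X+\frac12\sum_k[[J,B_k],B_k]X$. Since $[J,B_k^2]=[[J,B_k],B_k]+2B_k[J,B_k]$, we have
\[
JB_kX=B_kZ+r_k,\qquad JLX=LZ+r_0+\sum_kB_kr_k.
\]
Insert this into the left-hand side of \eqref{chain1} and use
\begin{gather*}
\Theta'(Z)LZ+\tfrac12\sum_k\Theta''(Z)(B_kZ,B_kZ)=L\Theta(Z),\\
\Theta'(Z)B_kr_k+\Theta''(Z)(B_kZ,r_k)=B_k\big(\Theta'(Z)r_k\big).
\end{gather*}
What remains is
\[
\mathcal R_\delta(X)=\langle\Theta'(Z)r_0,\varphi\rangle+\sum_k\langle\Theta'(Z)r_k,B_k^*\varphi\rangle+\frac12\sum_k\langle\Theta''(Z)(r_k,r_k),\varphi\rangle .
\]
As $|\Theta'(Z)|\le C(1+|Z|)$, both claims follow from Lemma \ref{comm}.
\end{proof}

\section{Solving the BGK model}\label{existence}

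Let $L^2_w=L^2(D,w_1\,\dif z)$, a space which contains all bounded functions. Let $\mathscr H$ be the Hilbert space of predictable elements of $L^2(\Omega\times[0,T];L^2_w)$.

\begin{defin}\label{def}
Let $X,S\in\mathscr H$, and let $X_0$ be bounded and $\mathscr F_0$-measurable. We say that $X$ is a \emph{solution with source $S$ and datum $X_0$} if, for every $\varphi\in C_c^\infty(D)$ and a.e. $(\omega,t)$,
\begin{equation}\label{weak}
\langle X(t),\varphi\rangle=\langle X_0,\varphi\rangle+\int_0^t\big(\langle X,L^*\varphi\rangle+\langle S,\varphi\rangle\big)\,\dif s-\sum_k\int_0^t\langle X,B_k^*\varphi\rangle\,\dif\beta_k .
\end{equation}
As in \cite{H}, a \emph{weak solution to \eqref{bgk}} is a bounded predictable $F^\eps$, with $f^\eps\in L^1(\Omega\times[0,T]\times D)$, which is a solution with datum $F_0^\eps=\ind_{u_0^\eps>\xi}$ and source $Q^\eps/\eps$, where $Q^\eps=\ind_{u^\eps>\xi}-F^\eps$.
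\end{defin}

\begin{thm}\label{exist}
For every $\eps>0$ there is a unique weak solution to \eqref{bgk}. It satisfies $0\le F^\eps\le1$ and, for every odd $q\ge1$,
\begin{gather}
\esssup_{0\le t\le T}\E\Big(\langle|f^\eps(t)|,|\xi|^q\rangle+\|u^\eps(t)\|_{L^{q+1}}^{q+1}\Big)\le C_q,\label{mom}\\
\E\int_0^T\langle|Q^\eps|,|\xi-u^\eps|\rangle\,\dif t\le C\eps,\qquad\E\int_0^T\|Q^\eps\|_{L^1}\,\dif t\le C\sqrt\eps.\label{diss}
\end{gather}
\end{thm}

We first treat the problem in which the local density is prescribed.

\subsection{The linear problem}

\begin{lemma}[Comparison]\label{kato}
Let $X$ be a solution with source $S$ and datum $X_0\le0$. If $S\le\bar S$ on $\{X>0\}$ for some measurable $\bar S\ge0$, then for a.e. $t$
\[
\E\|X^+(t)\|_{L^1}\le C\int_0^t\E\|\bar S(s)\|_{L^1}\,\dif s.
\]
\end{lemma}

\begin{proof}
Let $\Theta\in C^2(\R)$ vanish on $(-\infty,0]$, with $0\le\Theta'\le1$ and $\Theta''$ bounded. Fix $z$. By \eqref{weak} with test function $\rho_\delta(z-\cdot)$, the process $JX(\cdot,z)$ agrees a.e. with an It\^o process with differential $J(LX+S)\,\dif t-\sum_kJB_kX\,\dif\beta_k$. Apply It\^o's formula to $\Theta(JX(\cdot,z))$, take expectations, and integrate in $z$ against $\varphi=\kappa_nw_R$. Since $\Theta(JX_0)=0$, Lemma \ref{chain} gives, for a.e. $t$,
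\[
\E\langle\Theta(JX(t)),\varphi\rangle=\E\int_0^t\Big(\langle\Theta(JX),L^*\varphi\rangle+\langle\Theta'(JX)JS,\varphi\rangle+\mathcal R_\delta(X)\Big)\dif s.
\]
Let $\delta\to0$; the remainder disappears by dominated convergence. Now use $\Theta'(X)S\le\bar S$ and \eqref{weights} with $q=0$, and let $n\to\infty$. We obtain
\[
\E\langle\Theta(X(t)),w_R\rangle\le\int_0^t\Big(C\,\E\langle\Theta(X),w_R\rangle+\E\|\bar S\|_{L^1}\Big)\dif s,
\]
with $C$ independent of $R$ and $\Theta$. Apply Gronwall's lemma, then let $R\to\infty$ and $\Theta(r)\uparrow r^+$.
\end{proof}

\begin{prop}\label{linear}
Fix $\eps>0$. For every predictable $v\in L^1(\Omega\times[0,T]\times\T^N)$ there is a unique solution $F=F_v\in\mathscr H$ with datum $F_0^\eps$ and source $(\ind_{v>\xi}-F)/\eps$. Moreover $0\le F_v\le1$ and, for a.e. $t$,
\begin{equation}\label{lip}
\E\|F_v(t)-F_{\tilde v}(t)\|_{L^1}\le\frac C\eps\int_0^t\E\|v(s)-\tilde v(s)\|_{L^1}\,\dif s.
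\end{equation}
\end{prop}

\begin{proof}
Choose $e_1,e_2,\ldots\in C_c^\infty(D)$ such that every test function is a $C^2$-limit of functions $e_jw_1$ supported in a common compact set. Let $P_n$ be the orthogonal projection of $L^2_w$ onto the span of $e_1,\dots,e_n$. In this span, solve the linear stochastic differential equation
\[
\dif X_n=P_n\Big(LX_n+\frac{\ind_{v>\xi}-X_n}{\eps}\Big)\dif t-\sum_kP_nB_kX_n\,\dif\beta_k,\qquad X_n(0)=P_nF_0^\eps.
\]
For $X\in C_c^\infty(D)$ we have $2XLX+\sum_k(B_kX)^2=L(X^2)$. Hence, by \eqref{weights},
\[
2(LX,X)_{L^2_w}+\sum_k\|P_nB_kX\|_{L^2_w}^2\le\langle X^2,L^*w_1\rangle\le C\|X\|_{L^2_w}^2.
\]
It\^o's formula and Gronwall's lemma now bound $(X_n)$ in $\mathscr H$. Let $F$ be a weak limit point. For $n\ge j$, the process $X_n$ satisfies \eqref{weak} with $\varphi=e_jw_1$ and the required datum and source. Each term of this identity is a continuous affine map from $\mathscr H$ to $L^2(\Omega\times[0,T])$, hence weakly continuous. So $F$ satisfies the identity as well, and by density it does so for every test function.

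Constants are solutions with source zero. Lemma \ref{kato} with $\bar S=0$, applied to $F-1$ and to $-F$, therefore gives $0\le F\le1$. Applied to $\pm(F_v-F_{\tilde v})$ with $\bar S=|\ind_{v>\xi}-\ind_{\tilde v>\xi}|/\eps$, it gives \eqref{lip}, and in particular uniqueness.
\end{proof}

\subsection{Moments and the fixed point}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $v$ be as in Proposition \ref{linear} and put $f_v=F_v-\ind_{0>\xi}$. Then $|f_v|\le1$ and $\xi f_v\ge0$. Let $q$ be odd, $\varphi=\varphi_{q,R}$ and
\[
U(t)=\E\langle f_v(t),\varphi\rangle=\E\langle|f_v(t)|,|\varphi|\rangle .
\]
Take expectations in \eqref{weak} with the test function $\kappa_n\varphi$ and let $n\to\infty$, using \eqref{weights} and dominated convergence. This shows that $U$ has an absolutely continuous representative, with $U(0)=\E\langle\chi_{u_0^\eps},\varphi\rangle$ and
\[
U'=\E\langle f_v,L^*\varphi\rangle+\frac12\varphi'(0)\int_{\T^N}G^2(x,0)\,\dif x+\frac1\eps\E\langle\chi_v-f_v,\varphi\rangle .
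\]
By \eqref{weights} and $|f_v|\le1$, there is $c_q>0$, independent of $v$, $R$ and $\eps$, such that
\begin{equation}\label{ode}
U'\le c_q(1+U)+\frac1\eps\E\langle\chi_v-f_v,\varphi\rangle .
\end{equation}

Note that $\langle\chi_v,\xi^q\rangle=\|v\|_{L^{q+1}}^{q+1}/(q+1)$. Put $U_q(t)=\big(1+\sup_\eps\E\langle\chi_{u_0^\eps},\xi^q\rangle\big)\mathrm e^{2c_qt}$ and
\[
\mathcal V=\big\{v\text{ predictable}:\ \E\langle\chi_{v(t)},\xi^q\rangle\le U_q(t)\text{ for a.e. $t$ and all odd }q\big\}.
\]
This is a nonempty subset of $L^1(\Omega\times[0,T]\times\T^N)$, closed by Fatou's lemma. Let $v\in\mathcal V$. The last term of \eqref{ode} is then at most $(U_q-U)/\eps$, while $U_q'\ge c_q(1+U_q)$. Hence
\[
(U-U_q)'\le(c_q-1/\eps)(U-U_q),\qquad U(0)\le U_q(0),
\]
so $U\le U_q$. Letting $R\to\infty$, we find $\E\langle|f_v(t)|,|\xi|^q\rangle\le U_q(t)$. In particular $f_v$ is integrable and $\mathscr Kv=\int_\R f_v\,\dif\xi$ is well defined. By \eqref{gibbs} with $\theta=\xi^q$,
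\begin{equation}\label{inv}
\E\langle\chi_{\mathscr Kv(t)},\xi^q\rangle\le\E\langle|f_v(t)|,|\xi|^q\rangle\le U_q(t).
\end{equation}
Thus $\mathscr K$ maps $\mathcal V$ into itself. By \eqref{lip}, it is a contraction for the norm $\int_0^T\mathrm e^{-\lambda t}\,\E\|v(t)\|_{L^1}\dif t$ when $\lambda=\lambda(\eps)$ is large. Its fixed point $u^\eps$ yields a weak solution $F^\eps=F_{u^\eps}$, and \eqref{inv} gives \eqref{mom}. Conversely, every weak solution equals $F_v$ with $v$ its local density, so \eqref{lip} and Gronwall's lemma give uniqueness.

Finally, take $v=u^\eps$ and $q=1$ in \eqref{ode} and integrate over $[0,T]$. Since $0\le U\le U_1$, we get $-\E\int_0^T\langle Q^\eps,\varphi_{1,R}\rangle\,\dif t\le C\eps$. By \eqref{mom} we may let $R\to\infty$, and \eqref{gibbs} with $\theta=\xi$ gives the first bound in \eqref{diss}. The second follows from the first, because $|Q^\eps|\le\ind_{|\xi-u^\eps|\le\sqrt\eps}+\eps^{-1/2}|Q^\eps||\xi-u^\eps|$.
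\end{proof}

\section{Passage to the limit}\label{convergence}

Let $\eps\le1$. The right-hand side of \eqref{weak} is continuous in $t$, and the set of functions $D\to[0,1]$ is weak* compact in $L^\infty(D)$. Using a countable dense family of test functions, we may therefore choose a representative of $F^\eps$ that takes values in this set, is almost surely weak* continuous in time, and satisfies \eqref{weak} for all $t$. Then $JF^\eps$ and $\partial_\xi JF^\eps$ are continuous in $(t,z)$.

\begin{lemma}[Asymptotic monotonicity]\label{mono}
Fix $\delta$ and a compact set $K\subset D$, and put
\[
Y^\eps(z)=\sup_{0\le t\le T}\big(\partial_\xi JF^\eps(t,z)\big)^+.
\]
There is $C=C(\delta,K)$ such that $Y^\eps(z)\le C$ and $\E\,Y^\eps(z)^3\le C\eps^{1/4}$ for all $z\in K$.
\end{lemma}

\begin{proof}
Let $y(t)=\partial_\xi JF^\eps(t,z)$ and $\mu(t)=\partial_\xi J\ind_{u^\eps(t)>\xi}(z)$. Then $\mu\le0$ and $y(0)\le0$. By \eqref{weak},
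\[
\dif y=\frac{\mu-y}{\eps}\,\dif t+\sigma_0\,\dif t+\sum_k\sigma_k\,\dif\beta_k,
\]
where $y,\sigma_0,\dots,\sigma_d$ are bounded by $C$ because $0\le F^\eps\le1$. In It\^o's formula for $(y^+)^3$, the relaxation term $3(y^+)^2(\mu-y)/\eps$ is nonpositive. Hence
\[
y^+(t)^3\le C\int_0^ty^+\,\dif s+3\sum_k\int_0^t(y^+)^2\sigma_k\,\dif\beta_k .
\]
Doob's inequality gives $\E\,Y^\eps(z)^3\le C\big(\E\int_0^Ty^+\dif s\big)^{1/2}$. Since $y^+\le|y-\mu|\le C\|Q^\eps\|_{L^1}$, the claim follows from \eqref{diss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness of $F^\eps$ were proved in Theorem \ref{exist}. Let $u$ be any kinetic solution, with kinetic measure $m$, and let $H=\ind_{u>\xi}$. Put
\[
\Theta(r,s)=r+s-2rs,
\]
so that $\Theta(r,s)=|r-s|$ for $r\in[0,1]$ and $s\in\{0,1\}$. We shall let $\eps\to0$, then $\delta\to0$, then $R\to\infty$. Constants $C$ are independent of all three parameters.

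\emph{Step 1: It\^o's formula.} Fix $z$. By \eqref{kin}, $JH(\cdot,z)$ agrees a.e. with the sum of an It\^o process and the adapted process of finite variation
\[
V(t,z)=\int_{[0,t]\times D}(\partial_\xi\rho_\delta)(z-z')\,\dif m(s,z').
\]
As $JF^\eps(\cdot,z)$ is continuous, the It\^o product rule for these two processes has no jump correction. Its stochastic integrals have bounded integrands. Take expectations, integrate in $z$ against $\kappa_R$, and apply Lemma \ref{chain} with $X=(F^\eps,H)$ and $\varphi=\kappa_R$. For a.e. $t<T$ this gives
\begin{equation}\label{ito}
\begin{split}
\E\langle\Theta(JF^\eps(t),JH(t)),\kappa_R\rangle&=\E\langle\Theta(JF_0^\eps,JH_0),\kappa_R\rangle+\mathrm I_1+\mathrm I_2\\
&\quad+\E\int_0^t\Big(\langle\Theta(JF^\eps,JH),L^*\kappa_R\rangle+\mathcal R_\delta(F^\eps,H)\Big)\dif s.
\end{split}
\end{equation}
Here $\mathrm I_1$ comes from the relaxation term and $\mathrm I_2$ from $V$. Since $\rho$ is even, they can be written as
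\[
\mathrm I_1=\frac1\eps\E\int_0^t\big\langle Q^\eps,J\big(\kappa_R(1-2JH)\big)\big\rangle\,\dif s,\qquad\mathrm I_2=-\E\int_{[0,t]\times D}J\partial_\xi\big(\kappa_R(1-2JF^\eps)\big)\,\dif m.
\]

\emph{Step 2: the two source terms.} We have $\partial_\xi JH\le0$, $|1-2JH|\le1$ and $|\kappa_R'|\le C/R$. So $J(\kappa_R(1-2JH))+C\xi/R$ is nondecreasing in $\xi$, and \eqref{gibbs} and \eqref{diss} give
\[
\mathrm I_1\le\frac{C}{R\eps}\,\E\int_0^T\langle|Q^\eps|,|\xi-u^\eps|\rangle\,\dif s\le\frac CR.
\]
Similarly, $-\partial_\xi(\kappa_R(1-2JF^\eps))\le C/R+2\kappa_RY^\eps$ at all times, whence
\[
\mathrm I_2\le\frac CR\,\E|m|+2\|\rho_\delta\|_{L^\infty}\,\E\big(|m|\,\langle Y^\eps,\kappa_R\rangle\big).
\]
By Lemma \ref{mono}, for fixed $\delta$ and $R$ the variables $\langle Y^\eps,\kappa_R\rangle$ are uniformly bounded and tend to zero in probability. Since $\E|m|<\infty$, the last term tends to zero with $\eps$.

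\emph{Step 3: the weak limit.} By \eqref{mom} and $|f^\eps|\le1$, the family $(f^\eps)$ is bounded in $L^1$ and in $L^2$ of $\Omega\times[0,T]\times D$. Let $F-\ind_{0>\xi}$ be its weak limit in $L^2$ along some sequence $\eps\to0$. Then $0\le F\le1$, and $F-H$ is integrable.

Insert the bounds of Step 2 into \eqref{ito} and integrate over $t\in[0,T]$. The function $\Theta$ is affine in its first argument, and by \eqref{chain1} so is $\mathcal R_\delta$. The terms containing $\Theta(JF^\eps,JH)$ or $\mathcal R_\delta(F^\eps,H)$ are thus continuous affine functionals of $f^\eps\in L^2$, and they pass to the weak limit. Also $F_0^\eps\to H_0$ in $L^1(\Omega\times D)$ by (H3). Next let $\delta\to0$. The remainder vanishes by Lemma \ref{chain} and dominated convergence, and the initial term vanishes because $\Theta(H_0,H_0)=0$. With \eqref{weights}, we are left with
\[
\E\int_0^T\langle|F-H|,\kappa_R\rangle\,\dif t\le C\,\E\int_0^T\langle|F-H|,\ind_{|\xi|\ge R}\rangle\,\dif t+\frac CR.
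\]
Letting $R\to\infty$ gives $F=H$. Hence the whole family $(f^\eps)$ converges weakly to $\chi_u$. As $f^\eps$ does not depend on the choice of $u$, the kinetic solution is unique.

\emph{Step 4: strong convergence.} The function $|f^\eps-\chi_u|=\Theta(F^\eps,H)$ is affine in $F^\eps$, so its integral over $\{|\xi|\le R\}$ tends to that of $\Theta(H,H)=0$. Its integral over $\{|\xi|>R\}$ is at most $C/R$, by \eqref{mom} and the square integrability of $u$. Thus $f^\eps\to\chi_u$ in $L^1$, and then in every $L^p$ with $p<\infty$, since $|f^\eps-\chi_u|\le1$. Finally,
\[
|u^\eps-u|\le\int_\R|f^\eps-\chi_u|\,\dif\xi,
\]
so $u^\eps\to u$ in $L^1$. Interpolation with \eqref{mom} gives convergence in every $L^p$ with $p<\infty$.
\end{proof}

\end{document}
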